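# The limit law of the peel number of random trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum peel number $M$ of a rooted tree measures how long one must keep removing all leaves and their parents before nothing is left. Devroye, Goh and Zhao found its first-order growth in critical Bienaymé–Galton–Watson trees with finite variance. We find its distribution. For a uniform plane tree with arbitrary prescribed degrees, $n$ nodes and $\ell$ leaves, $\mathbb P\{M<k\}=e^{-nr_k}+O(\ell^{-c})$ for all $k\ge3$, with absolute constants and an explicit sequence $r_k$. This extends the first-order law to every simply generated family. For a critical offspring distribution $\xi$, we obtain a discrete Gumbel law whenever $\mathbb E\{\xi;\,\xi>x\}=O(1/\log x)$. This tail bound is best possible: under any weaker one, $M$ may fail to be tight around every deterministic sequence. We also prove the Gumbel law for a peeling algorithm that computes minimum path vertex covers of any order.

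**Keywords.** Peel number, Bienaymé–Galton–Watson trees, prescribed degrees, Gumbel law, path vertex cover.

## 1. Introduction

A largest independent set in a rooted tree can be built from the bottom up: take all the leaves, discard their parents, and start again on the remaining forest. The leaves form layer 0, their parents layer 1, the leaves of the remaining forest layer 2, and so on. The *peel number* $\rho(v)$ of a node is the index of its layer, and we call $v$ *even* or *odd* according to the parity of $\rho(v)$. For a node that is not a leaf,
$$\rho(v)=1+\begin{cases}\min\{\rho(w): w\text{ an even child of }v\},&\text{if }v\text{ has an even child};\\ \max\{\rho(w): w\text{ a child of }v\},&\text{otherwise.}\end{cases}\tag{1}$$
In particular, a node with peel number $k$ has a leaf at distance $k$ below it. The maximum peel number $M$ is essentially twice the number of rounds of the algorithm.

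L. Devroye, M. K. Goh and R. Y. Zhao [5, Theorem 8] studied the maximum peel number $M_n$ of a Bienaymé–Galton–Watson tree conditioned to have $n$ nodes. For an offspring distribution with mean 1, finite nonzero variance and generating function $f$, they proved that
$$\frac{M_n}{\log n}\to\frac1{\log(1/\theta)}\quad\text{in probability},\qquad\text{where }\theta=f'(1-q)\text{ and }q=f(1-q).\tag{2}$$
Their companion result on the leaf-height was refined to a limit law by C. Heuberger, S. J. Selkirk and S. Wagner [7] under an exponential moment, and by I. Kortchemski and L. Vetter [10] in stable domains of attraction. The latter paper rests on Poisson approximation for rare fringe subtrees, which G. Berzunza Ojeda, C. Holmgren and S. Janson [2] studied for trees with given degrees. The peel number of the root is also the duration of a game considered by A. E. Holroyd and J. B. Martin [8]. We know of no earlier refinement of (2).

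Our main result, Theorem 6, gives the distribution of $M$ in a uniform tree with any prescribed degrees, with an error that depends only on the number of leaves. It implies that (2) holds without any moment assumption, and for all simply generated trees (Theorem 7). If the offspring distribution $\xi$ has mean 1 and $\mathbb E\{\xi;\,\xi>x\}=O(1/\log x)$, then
$$\sup_k\bigl|\mathbb P\{M_n<k\}-\exp(-An\theta^k)\bigr|\to0$$
for an explicit $A>0$, and we determine $\mathbb E\{M_n\}$ up to $o(1)$ (Theorem 9). One might expect this to hold for every critical $\xi$. It does not, and the tail bound cannot be relaxed at all (Theorem 10). Finally, Section 7 takes up the problem posed in [5] of peeling for path vertex covers.

The proofs use a code in which all layer sizes arise by iterating one random function. The idea of filling a Prüfer code from both ends, according to the parity of the node removed, is due to J. Wästlund [13]. He removes one leaf at a time and obtains the law of the independence number; we remove whole layers. The counting argument in Lemma 2 is that of J. Pitman [12]. Explorations that leave a uniform structure behind are familiar from J. Aronson, A. Frieze and B. Pittel [1] and, for trees with given degrees, from A. Contat [3].

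**The models.** The *degree* of a node is its number of children. Given weights $w_i\ge 0$, with $w_0>0$ and $w_i>0$ for some $i\ge2$, the *simply generated tree* $T_n$ is a plane tree on $n$ nodes chosen with probability proportional to $\prod_vw_{\deg v}$. We consider only those $n$ for which this makes sense. When $w_i=\mathbb P\{\xi=i\}$, it is the conditional Bienaymé–Galton–Watson tree. Given its degrees, $T_n$ is uniform. We write $(x)_k=x(x-1)\cdots(x-k+1)$. In Sections 2–5 the constants $C,c>0$, and those implied by $O(\cdot)$, are absolute.

## 2. Distribution of the peel number

Let $p$ be a distribution with mean at most 1, $0<p_0<1$, and generating function $f$. Let $x_k$ and $y_k$ be the probabilities that the root of the unconditional tree has peel number less than $k$ and is even, respectively odd. By (1),
$$x_0=y_0=0,\qquad x_{k+1}=f(y_k),\qquad y_{k+1}=1-f(1-x_k).\tag{3}$$
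Thus $I_k=[y_k,1-x_k]$ is the image of $[0,1]$ under the $k$th iterate of $1-f$. These intervals are nested and contain the fixed point $z=1-q$. Put $\theta=f'(z)$. The root has peel number at least $k$ with probability $u_k=|I_k|$, and exactly $k$ with probability $r_k=u_k-u_{k+1}$. Hence
$$u_{k+1}=\int_{I_k}f',\qquad r_k=\int_{I_k}(1-f'),\tag{4}$$
and $r_k$ is nonincreasing.

**Lemma 1.** *We have $z\le1/2$, $1-\theta\ge p_0$, and $0\le1-f'\le2p_0$ on $[0,1]$. For an absolute constant $c_0>0$:*

*i) $r_k\ge p_0u_k/2$, and so $u_k\le e^{-kp_0/2}$;*

*ii) $u_{k+1}\ge(\theta/2)\min(u_k,c_0\theta)$;*

*iii) if $u_j\le c_0\theta$, then for all $k\ge j$,*
$$r_k=r_j\theta^{k-j}\bigl(1+O(u_j/\theta)\bigr)\qquad\text{and}\qquad\frac{u_{j+1}}{r_j}=\frac\theta{1-\theta}\bigl(1+O(u_j/\theta)\bigr).$$
*In particular, $A=\lim_kr_k\theta^{-k}$ exists and is positive.*

*Proof.* Since $f(s)\ge s$, we have $1=z+f(z)\ge2z$. The bound on the mean says that $\sum_{i\ge2}(i-1)p_i\le p_0$. Therefore
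$$1-f'(s)=p_0+\sum_{i\ge2}p_i(1-is^{i-1})$$
is at most $2p_0$, and is at least $p_0$ for $s\le1/2$. It is concave and nonnegative, so its average over $I_k$ is at least half its value at $y_k\le z$. This proves (i).

On $[0,3/4]$ we have $f''\le Cp_0$, so $|f'(s)-\theta|\le Cp_0|s-z|$. Integrating over a subinterval of $I_k$ that contains $z$ and has length $\min(u_k,c_0\theta)$ gives (ii). The same estimate and (4) give, for $k\ge j$,
$$u_{k+1}=\theta u_k\bigl(1+O(p_0u_k/\theta)\bigr),\qquad r_k=(1-\theta)u_k\bigl(1+O(u_k)\bigr).$$
As $\sum_{k\ge j}p_0u_k\le2u_j$ by (i), part (iii) follows. ∎

## 3. A code for the layers

Give each node $v$ of a finite set $d_v$ distinguishable *slots*. Suppose that there are $U$ nodes and $S\le U-1$ slots. A *forest* places a child in every slot, using no node twice and creating no cycle. When $S=U-1$, a uniform forest is, after forgetting the names of the nodes, a uniform plane tree with the given degrees.

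**Lemma 2.** *In a uniform forest the following hold.*

*i) Any $e$ placements that use distinct slots and distinct children, and create no cycle, are all present with probability $1/(U-1)_e$.*

*ii) Reveal which slot, if any, a given node $v$ occupies. Remove that slot, the node $v$, and the slots of $v$. What remains is a uniform forest.*

*Proof.* Fill the slots one at a time. When there are $b$ components, a slot may receive any of the $b-1$ roots other than its own. So $e$ placements have $(U-1-e)_{S-e}$ completions, which proves (i). In (ii), the number $b$ of remaining roots is determined by what was revealed. Each remaining forest arises in $(b-1)_{d_v}$ ways if $v$ occupied a slot, and in $(b)_{d_v}$ ways otherwise. ∎

Now take a uniform tree on $n$ nodes, put its $n-1$ slots in a pool, and delete the nodes one at a time. Each node except the last *draws* a slot from the pool as it is deleted. If $v$ has a parent in the current forest, it draws the slot that it occupies. Otherwise it draws uniformly among the slots in the pool whose owner is $v$ or has been deleted. The next node to be deleted may be any function of the previous draws.

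When $U$ nodes remain, the pool has $U-1$ slots. By induction and Lemma 2, *each draw is uniform on the pool, and given the draws so far, the current forest is uniform*.

Write each slot drawn into either the leftmost or the rightmost free position of a list of length $n-1$, choosing the side before the draw. Whatever the rule, the completed list is a uniform ordering of the slots. For $0\le a\le n-1$, let
$$F(a)=\#\{v:\text{all slots of }v\text{ lie in the first }a\text{ positions}\}.$$
Let $X_k$ and $Y_k$ count the even and the odd nodes with peel number less than $k$. The other $U_k=n-X_k-Y_k$ nodes induce a forest $\mathcal F_k$.

**Theorem 3.** *The nodes may be deleted layer by layer. If odd nodes write on the left and even nodes on the right, then whenever $U_k\ge1$,*
$$X_{k+1}=F(Y_k),\qquad Y_{k+1}=n-F(n-1-X_k).\tag{5}$$

*Proof.* Suppose that layers $0,\dots,k-1$ have been deleted. We claim that a node is even with $\rho\le k$ exactly when all its slots have been drawn by odd nodes, and odd with $\rho\le k$ exactly when one of its slots has been drawn by an even node.

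For a surviving node, the drawn slots are those of its deleted children, so the claim follows from (1). For a deleted node, the appropriate condition held when it was deleted, by induction; both conditions persist and they exclude each other.

Thus layer $k$ is determined by the draws, and counting the nodes of each kind gives (5). ∎

The recursion (5) is a random version of (3), with $p$ the empirical distribution of the degrees and $f(s)=n^{-1}\sum_vs^{d_v}$. To compare the two, we realize the uniform ordering by giving the slots independent uniform *labels* in $[0,1]$. Let $\ell=np_0$ be the number of leaves.

**Lemma 4.** *Let $\ell\ge2$ and $\eta=\sqrt{(\log\ell)/\ell}$. With probability $1-O(\ell^{-3})$, for all $a$, the label in position $a$ is $a/n+O(\eta)$ and*
$$F(a)=nf(a/n)+O(\ell\eta).$$

*Proof.* Call a node *branching* if $d_v\ge2$. There are at most $\ell$ such nodes, and they own at most $2\ell$ slots. Let $Z_1(t)$ count the slots with label at most $t$, and $Z_2(t)$ those among them owned by branching nodes. Let $Z_3(t)$ count the branching nodes whose labels are all at most $t$.

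Each $Z_i(t)$ is a sum of independent indicators. Apply Hoeffding's inequality at the multiples of $1/\ell$, and use monotonicity in between. With the stated probability, for all $t$, we get $Z_1(t)=nt+O(n\eta)$, while $Z_2(t)$ and $Z_3(t)$ are within $O(\ell\eta)$ of their means. For $a=Z_1(t)$,
$$F(a)-a=\ell+Z_3(t)-Z_2(t)=n\bigl(f(t)-t\bigr)+O(\ell\eta).$$
Finally, $n(f(t)-t)$ is $2\ell$-Lipschitz by Lemma 1, so we may replace $t$ by $a/n$. ∎

## 4. Forests with little branching

The late stages of peeling act on a forest that is almost a union of paths. The *excess* of a forest is $D=\sum_v(d_v-1)^+$.

**Lemma 5.** *Let $0<\theta<1$, $\mu>0$, and let $\epsilon>0$ be sufficiently small. Suppose that a uniform forest has $N$ leaves, $K$ other nodes and excess $D$, where*
$$N=(1+O(\epsilon))\mu,\quad \frac KN=(1+O(\epsilon))\frac\theta{1-\theta},\quad D=O\bigl(\epsilon\min(N,K)\bigr),\quad\min(N,K)\ge\epsilon^{-3}.$$
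*Then for all $h\ge0$, its maximum peel number satisfies*
$$\mathbb P\{M<h\}=\exp(-\mu\theta^h)+O(\epsilon\log^2N)\qquad\text{and}\qquad\mathbb P\{M\ge h\}\le N\theta^{h/2}.$$

*Proof.* Call $t$ *close* if $t/(1-t)=(1+O(\epsilon))\theta/(1-\theta)$. The derivative of $\log\log(1+1/w)$ with respect to $\log w$ is at most 1 in absolute value. So a close $t$ has $\log(1/t)=(1+O(\epsilon))\log(1/\theta)$. Since $y\frac d{dy}\exp(-Ne^{-y})\le1+\log N$, it follows that
$$(1-t^h)^N=\exp(-Nt^h)+O(1/N)=\exp(-\mu\theta^h)+O(\epsilon\log N).\tag{6}$$

Let $U=N+K$. There are $K_1=(1+O(\epsilon))K$ nodes of degree one and $N'=U-K_1=(1+O(\epsilon))N$ others. For a leaf $w$, let $H_w$ be the number of consecutive ancestors of degree one directly above it, and let $H=\max_wH_w$. Clearly $M\ge H$. By Lemma 2,
$$\mathbb P\{H_w\ge h_w\text{ for all }w\}=(K_1)_e/(U-1)_e,\qquad e=\textstyle\sum_wh_w.$$
Thus the $H_w$ are distributed as $N$ of the parts of a uniform composition of $K_1$ into $N'$ nonnegative parts.

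Let $\psi(s)$ be the probability that these $N$ parts are all less than $h$ when the total is $s$. Pólya's urn couples the compositions for all totals, so $\psi$ is nonincreasing. Let $\Sigma$ be a sum of $N'$ independent geometric variables with tails $t^i$. Given $\Sigma$, they form a uniform composition, so $\mathbb E\{\psi(\Sigma)\}=(1-t^h)^N$.

Choose $t$ so that $\mathbb E\{\Sigma\}=(1\pm\epsilon)K_1$. Both choices are close. By Chebyshev's inequality, $\Sigma$ falls on the opposite side of $K_1$ from its mean with probability $O\bigl(1/(\epsilon^2K_1(1-t))\bigr)=O(\epsilon)$. Hence (6) gives
$$\mathbb P\{H<h\}=\psi(K_1)=\exp(-\mu\theta^h)+O(\epsilon\log N).\tag{7}$$

Now let $S=K+D$ be the number of slots, and take $t=S/(U-1)$, which is close. If $M\ge h$, some path of $h$ edges goes up from a leaf. By Lemma 2 the expected number of such paths is at most $Nt^h\le N\theta^{h/2}$, which is the second claim.

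If also $H<h$, the path uses one of the at most $2D$ slots of branching nodes. With $y=h\log(1/t)\ge h(1-t)$, we obtain
$$\mathbb P\{H<h\le M\}\le Nt^h\,\frac{2Dh}S=O(\epsilon Nye^{-y}).$$
This is $O(\epsilon\log^2N)$ when $Ne^{-y}\le\log N$. Otherwise, (6) and (7) show that $\mathbb P\{H<h\}$ is itself $O(\epsilon\log N)$. ∎

## 5. Asymptotics of the peel number for prescribed degrees

**Theorem 6.** *There is an absolute constant $C$ with the following property. Take a uniform plane tree with any prescribed degrees, having $n\ge2$ nodes and $\ell$ leaves. Compute $r_k$ from the empirical distribution of the degrees. Then*
$$\sup_{k\ge3}\bigl|\mathbb P\{M<k\}-e^{-nr_k}\bigr|\le C\ell^{-1/500}.$$

*Proof.* We may assume that $\ell$ is large. For even $j$, the peel numbers within $\mathcal F_j$ are the original ones minus $j$. We will apply Lemma 5 to such a forest, conditionally on the draws made by the earlier layers.

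**Case 1: $\theta\ge\ell^{-1/40}$.** Let $j$ be the first even index with $u_j\le\ell^{-1/4}$. By Lemma 1,
$$j=O\bigl((n/\ell)\log\ell\bigr),\qquad u_{j+1}\ge\theta^3\ell^{-1/4}/8\ge\ell^{-1/3},\qquad nr_j\ge\ell^{2/3}/2.$$
Work on the event of Lemma 4, and put $\delta=\ell^{-1/2}\log^{3/2}\ell$. Since $f$ is 1-Lipschitz, each step of (5) adds $O(\ell\eta/n)$ to the error relative to (3). By induction, for $k\le j+1$,
$$X_k/n=x_k+O(\delta),\qquad Y_k/n=y_k+O(\delta),\qquad U_k/n=u_k+O(\delta)>0.$$
The forest $\mathcal F_j$ has $K=U_{j+1}$ internal nodes and $N=U_j-U_{j+1}$ leaves. Write $\Phi(a)=F(a)-a$. As $n(f(s)-s)$ is $2\ell$-Lipschitz, (5) and Lemma 4 give
$$N=1+\Phi(Y_j)-\Phi(n-1-X_j)=nr_j+O(\ell\delta).$$
So $K$ and $N$ equal $nu_{j+1}$ and $nr_j$ with relative error $O(\delta\ell^{1/3})$.

The slots of $\mathcal F_j$ have labels in a deterministic interval $I'\supset I_j$ of length $2u_j$. Because $j$ is even, no node of $\mathcal F_j$ has had a slot drawn by an even node. All its original slots therefore have labels at most $3/4$. Hence $D\le D'$, where $D'$ counts the pairs of slots with labels in $I'$ whose common owner has all its labels at most $3/4$. Now
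$$\mathbb E\{D'\}\le4u_j^2\sum_v\binom{d_v}2(3/4)^{d_v-2}=O(\ell^{1/2}).$$
With probability $1-O(\ell^{-3})$, no node of degree above $\log^2\ell$ contributes. The other branching nodes contribute independently, at most $\log^4\ell$ each. By Hoeffding's inequality, $D'\le\ell^{7/12}$ with probability $1-O(\ell^{-3})$.

By Lemma 1(iii), the hypotheses of Lemma 5 thus hold with probability $1-O(\ell^{-3})$, for $\mu=nr_j$ and $\epsilon=\ell^{-1/12}$. For $k\ge j$ we conclude that
$$\mathbb P\{M<k\}=\exp(-nr_j\theta^{k-j})+O(\epsilon\log^2\ell)=e^{-nr_k}+O(\epsilon\log^2\ell).$$
For $k<j$, both $\mathbb P\{M<k\}$ and $e^{-nr_k}$ are $O(\epsilon\log^2\ell)$ by monotonicity. We also record that
$$\mathbb P\{M\ge j+h\}\le\ell\theta^{h/2}+O(\ell^{-3}).\tag{8}$$

**Case 2: $\theta<\ell^{-1/40}$.** Here $n\le3\ell$, by Lemma 1. Put
$$m=n-\ell,\quad x=m/n,\quad\vartheta=f'(x),\quad\mu=nu_2\vartheta,\quad L=\log^2n,\quad\epsilon=n^{-1/400}.$$
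We have $I_1=[0,x]$, $u_2=f(x)-f(0)$, and $I_2=[x-u_2,x]$. Also $x-z=f(z)-f(0)\le\theta z$, so $x\le3/4$. Degrees above $L$ contribute at most $n^{-10}$ to $f'$ and $f''$ on $[0,3/4]$. Consequently
$$\vartheta\le(1+\theta)^L\theta+n^{-10}=O(n^{-1/40}),\qquad u_k\le x\vartheta^{k-1}\quad(k\ge1).$$
If $m=1$, then $M=1$ and $nr_3\le\vartheta^2$, so assume that $m\ge2$.

The leaves draw the last $\ell$ slots of the list. A non-leaf node $v$ therefore belongs to $\mathcal F_2$ exactly when all its slots are among the first $m-1$. These events have probabilities $(m-1)_{d_v}/(n-1)_{d_v}\le x^{d_v}$ and are pairwise negatively correlated.

Let $Z$ be the sum of the original degrees of the nodes of $\mathcal F_2$. Given the set of the first $m-1$ slots, the $U_2-1$ of them that layer 1 leaves undrawn form a uniform subset. So the number $S$ of slots of $\mathcal F_2$ is conditionally hypergeometric, with mean $Z(U_2-1)/(m-1)$. Negative correlation yields
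$$\mathbb P\{M\ge3\}\le\mathbb E\{S\}\le\frac{\mathbb E\{Z\}\,\mathbb E\{U_2\}}{m-1}\le\frac{m\vartheta\cdot nu_2}{m-1}\le2\mu.$$
Since $nr_3\le\mu$, we are done if $\mu\le n^{-1/100}$.

Assume that $\mu>n^{-1/100}$. Then $m\ge m\vartheta\ge nu_2\ge n^{1/100}$ and $\vartheta\ge n^{-2}$. Thus $xf''(x)\le2L\vartheta$, and $f'=\vartheta(1+O(L\vartheta))$ on $I_2$. By (4),
$$nr_k=nu_2\vartheta^{k-2}(1+O(\epsilon))\qquad(2\le k\le100).\tag{9}$$
For $k>100$, both sides are $O(1/n)$.

For $d_v\le L$, the probability that $v\in\mathcal F_2$ is $x^{d_v}(1+O(L^2/m))$. Moreover, $U_2$ and $Z$ have variances at most $nu_2$ and $2Lm\vartheta$. So with probability $1-O(\epsilon)$,
$$U_2=nu_2(1+O(\epsilon)),\qquad Z=m\vartheta(1+O(\epsilon)),$$
and no node of original degree above $L$ lies in $\mathcal F_2$. Condition on a set of first $m-1$ slots with these properties. The mean of $S$ is then $\mu(1+O(\epsilon))$.

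Suppose first that $\mu\le n^{1/100}$. As $Z/m$ and $U_2/m$ are $O(\vartheta)$,
$$\mathbb P\{M<3\}=\mathbb P\{S=0\}=\prod_{i=0}^{U_2-2}\Bigl(1-\frac Z{m-1-i}\Bigr)=e^{-\mu}+O(\epsilon).$$
If $M\ge4$, then $\mathcal F_2$ contains a path of two edges. By Lemma 2, this has probability $O(\mathbb E\{(S)_2\}/U_2)=O(\mu\vartheta)=O(\epsilon)$. Also $nr_4\le\mu\vartheta$, so the theorem follows from (9).

Suppose finally that $\mu>n^{1/100}$. The variance of $S$ is at most its mean. The expected number of pairs of slots of $\mathcal F_2$ with a common owner is at most $LZU_2^2/(m-1)^2=O(L\mu\vartheta)$. Hence $S=\mu(1+O(\epsilon))$ and $D\le\epsilon\mu$ with probability $1-O(\epsilon)$. Lemma 5 then applies with $K=S-D$ and $N=U_2-K$, and with $nu_2$ and $\vartheta$ in the roles of $\mu$ and $\theta$. Together with (9), it completes the proof. ∎

**Examples.**

i) Let $\ell\to\infty$ with $\ell/n\to0$, so that almost all nodes have one child. Then $\theta\to1$. By Lemma 1(iii) and Theorem 6, $M\log(1/\theta)-\log(An)$ converges to the continuous Gumbel law. Here $A$ and $\theta$ are computed from the empirical distribution.

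ii) The restriction $k\ge3$ is necessary. A star has $\mathbb P\{M<1\}=0$ and $nr_1\to1$. For $k=2$, take $d$ nodes of degree one, $2^d$ nodes of degree $d$, and otherwise leaves. Up to errors exponentially small in $d$, we have $nr_2=1$ and $\mathbb P\{M<2\}=(1-1/d)^d$. The error of the approximation is then of order $1/\log\ell$.

## 6. Asymptotics for Bienaymé–Galton–Watson trees

Let $\hat p$ be the empirical distribution of the degrees of $T_n$, and put a hat on all quantities computed from it. S. Janson [9, Theorems 7.1 and 7.11] showed that for every weight sequence there is a distribution $p$, with mean at most 1, such that $\hat p_i\to p_i$ in probability for each $i$. Either $p_0=1$ or $p$ has the same support as the weights. If the weights form a distribution with mean 1, then $p$ is that distribution. From now on, constants may depend on $p$.

Let $\kappa$ be the largest difference between the distribution functions of $\hat p$ and $p$. We have $\hat f(s)-f(s)=(1-s)\sum_i\Delta_is^i$ with $|\Delta_i|\le\kappa$. It follows that
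$$|\hat f-f|\le\kappa,\qquad|\hat f'(s)-f'(s)|\le\frac{2\kappa}{1-s},\qquad|\hat z-z|\le\kappa,\qquad|\hat\theta-\theta|\le C\kappa,\tag{10}$$
where the last constant is absolute.

**Theorem 7.** *Let $T_n$ be any simply generated tree. If $p_0<1$, then*
$$\sup_k\bigl|\mathbb P\{M_n<k\mid\hat p\}-\exp(-An\hat\theta^k)\bigr|\to0\quad\text{in probability}.$$
*Consequently $M_n-\log n/\log(1/\hat\theta)$ is tight and (2) holds. If $p_0=1$, then $M_n/\log n\to0$ in probability.*

*Proof.* Let $p_0<1$. As $\kappa\to0$, we have $\hat\theta\to\theta$, and $\hat u_j\to u_j$ and $\hat r_j\to r_j$ for each fixed $j$. Applying Lemma 1(iii) to both distributions, with $j$ large, shows that
$$\hat r_k\hat\theta^{-k}\to A\qquad\text{as }k\to\infty\text{ and }\kappa\to0.\tag{11}$$
Now use Theorem 6. For bounded $k$, both terms in the supremum tend to zero.

If $p_0=1$, then $\hat u_1=1-\hat p_0\to0$. Once $\hat u_1\le1/2$, we have $\hat f'\le\hat u_1$ on $[0,\hat u_1]$, so $\hat r_k\le\hat u_1^k$. Theorem 6 applies again. ∎

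To replace $\hat\theta$ by $\theta$, we need $\kappa=o(1/\log n)$. Let $\xi$ have distribution $p$, let $S_n$ be a sum of $n$ independent copies, and put $\Lambda_n=-\log\mathbb P\{S_n=n-1\}$. By the cycle lemma [6], the multiset of degrees of $T_n$ is that of the $n$ copies conditioned on $S_n=n-1$. The Dvoretzky–Kiefer–Wolfowitz inequality [11] therefore gives
$$\mathbb P\{\kappa>t\}\le2\exp(\Lambda_n-2nt^2).\tag{12}$$

We bound $\Lambda_n$ by the method of types [4, Theorem 11.1.4], using that relative entropy is at most the $\chi^2$ divergence. If the counts $n_i$ sum to $n$, and vanish when $i>x$ or $p_i=0$, then the sample has exactly these counts with probability at least
$$(n+1)^{-x-2}e^{-n\chi^2},\qquad\chi^2=\sum_{i:\,p_i>0}\frac{(n_i/n-p_i)^2}{p_i}.\tag{13}$$

**Lemma 8.** *Let $\mathbb E\{\xi\}=1$, $p_1<1$, and $\tau(x)=\mathbb E\{\xi;\,\xi>x\}$. Then*
$$\Lambda_n\le o\bigl(n\,\tau(n^{1/4})^2\bigr)+O(n^{3/4}).$$

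*Proof.* Let $x=n^{1/4}$. Fix $B$ so large that the support points in $[1,B]$ have the same greatest common divisor as the whole support. Put $s_B=\sum_{i\le B}i^2p_i$ and $t=\tau(x)/s_B$.

Start with $n_i=\lfloor np_i(1+ti)\rfloor$ for $1\le i\le B$, and $n_i=\lfloor np_i\rfloor$ for $B<i\le x$. Then $n-1-\sum_iin_i$ is $O(x^2)$ and is a multiple of that divisor. Make it zero by changing the $n_i$ with $i\le B$ and $p_i>0$ by $O_B(x^2)$, and let $n_0$ complete the total to $n$. All counts are nonnegative for large $n$.

Each term of $\chi^2$ with $B<i\le x$ is at most $1/n$, and those with $i>x$ sum to at most $1/x$. Hence
$$\chi^2\le2t^2s_B+2t^2/p_0+O_B(1/x)\le C\tau(x)^2/s_B+O_B(1/x),$$
with $C$ independent of $B$. If the variance is infinite, use (13) and let $B\to\infty$. If it is finite, then $\tau(x)=O(1/x)$ and one value of $B$ suffices. ∎

**Theorem 9.** *Let $\mathbb E\{\xi\}=1$, $p_1<1$, and $\mathbb E\{\xi;\,\xi>x\}=O(1/\log x)$, as is the case when $\mathbb E\{\xi\log^+\xi\}<\infty$. Then*
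$$\sup_k\bigl|\mathbb P\{M_n<k\}-\exp(-An\theta^k)\bigr|\to0,\qquad\mathbb E\{M_n\}=\sum_{k\ge1}\bigl(1-e^{-An\theta^k}\bigr)+o(1).$$
*The same holds whenever $\mathbb E\{\xi\}\le1$, $p_0+p_1<1$, and $\Lambda_n=o(n/\log^2n)$.*

*Proof.* By Lemma 8, the first set of hypotheses implies the second. Choose $t_n=o(1/\log n)$ with $nt_n^2\ge\Lambda_n+2\log n$. By (12), $\kappa\le t_n$ with probability $1-O(n^{-4})$. On this event, (10) and (11) give
$$\hat r_k=A\theta^k(1+o(1))\qquad\text{uniformly for }\sqrt{\log n}\le k\le C\log n,$$
for any fixed $C$. For smaller $k$, we have $n\hat r_k\ge\sqrt n$. The first claim follows from Theorem 6 and monotonicity in $k$.

For large $C$, (8) gives $\mathbb P\{M_n>C\log n\}=O(n^{-3})$. As $M_n<n$, this event contributes $o(1)$ to the mean. The errors in Theorem 6, summed over $k\le C\log n$, are $o(1)$. So is the error made in replacing $n\hat r_k$ by $w_k=An\theta^k$, because $\sum_kw_ke^{-w_k/2}=O(1)$. ∎

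The tail condition marks the exact threshold among tail bounds.

**Theorem 10.** *Let $\omega$ be positive and nondecreasing, with $\omega(x)\to\infty$. There is an offspring distribution with mean 1 and $\mathbb E\{\xi;\,\xi>x\}\le\omega(x)/\log x$ for all $x\ge2$, such that $M_n-b_n$ is not tight for any deterministic sequence $(b_n)$.*

*Proof.* Set $d_0=2$ and $\alpha_0=1/4$. Given $d_{j-1}$, choose $d_j$ so large that $\alpha_j=d_{j-1}^4/\log d_j$ satisfies
$$\alpha_j\le\min(\alpha_{j-1}/2,\ d_{j-1}^{-2}),\qquad2\alpha_j\le\omega(x)/\log x\quad(2\le x\le d_j).$$
Let $p_{d_j}=\alpha_j/d_j$ for $j\ge1$, $p_2=1/4$ and $p_1=1/2-\sum_{j\ge1}\alpha_j$, and put the remaining mass at 0. The mean is 1, the tail bound holds, and $p_0,p_1,p_2\ge1/4$.

Let $j\to\infty$, and write $K=d_{j-1}$, $d=d_j$, $\alpha=\alpha_j$ and $n^*=\lceil d/\alpha\rceil$. Note that $K\le\log d$. For $d\le n\le n^*$, every degree in $T_n$ is at most $K$ or equal to $d$. Let $B_n$ count those equal to $d$. The law $\nu$ of $\xi$ given $\xi\le K$ has mean $1-\alpha+O(1/n^*)$.

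We use one more consequence of (13). Suppose that a law on $\{0,\dots,K\}$ gives mass at least $1/5$ to both 0 and 1. Then a sum of $n$ samples equals any given integer within $O(1)$ of its mean with probability at least $n^{-O(K)}$. Indeed, round down the expected counts for $i\ge2$, and adjust those for 0 and 1.

*Finding a size with two phases.* Clearly $B_d=0$. For $n=n^*$, making one sample equal to $d$ and all others at most $K$ shows that $\mathbb P\{S_n=n-1\}\ge n^{-O(K)}$. By Hoeffding's inequality, $n$ samples from $\nu$ sum to $n-1$ with probability at most $\exp(-cn\alpha^2/K^2)$. Thus $\mathbb P\{B_{n^*}=0\}\to0$.

Adding one node of degree one multiplies the multinomial weight of the counts $(n_i)$ by $(n+1)p_1/(n_1+1)$. This factor tends to 1 in probability, under the laws of both $T_n$ and $T_{n+1}$. So $\mathbb P\{B_n=0\}$ changes by $o(1)$ when $n$ increases by one. We may therefore choose $n\in[d,n^*]$ with $\mathbb P\{B_n=0\}\to1/2$.

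*Separating the phases.* Given $B_n=b$, the other degrees are samples from $\nu$ conditioned to have average $\mu_b=(n-1-bd)/(n-b)$. Since $\hat p\to p$, we need only consider those $b$ with $\mu_b=1-o(1)$.

Let $\nu^\gamma_i$ be proportional to $\nu_ie^{\gamma i}$, and let $\gamma_b$ be the value of $\gamma$ for which the mean is $\mu_b$. As long as $|\gamma|\le1/10$ and the mean is at most 1, the normalizing sum is at most $\max(1,e^\gamma)$. So $\nu^\gamma$ gives mass at least $1/5$ to each of $0,1,2$. Its variance, which is the derivative of its mean, then lies between a positive constant and $K^2$. Hence $\gamma_b=o(1)$. For $b\ge1$ we have $\mu_0-\mu_b\ge(d-1)/n\ge\alpha/2$, so
$$\gamma_0-\gamma_b\ge\alpha/(2K^2).$$

Tilting does not change the conditioned sample. The bound $n^{-O(K)}$, the argument for (12), and (10) thus show that $\hat\theta=\theta(\nu^{\gamma_b})+O(n^{-1/4})$ with conditional probability tending to 1.

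Let $f,z,\theta$ and the mean $\mu$ now refer to $\nu^\gamma$. Differentiating $z+f(z)=1$, with $\partial_\gamma f(s)=sf'(s)-\mu f(s)$, gives
$$\frac{d\theta}{d\gamma}=(1-\mu)\theta+f''(z)\,\frac{z+\mu(1-z)}{1+\theta}\ge\frac1{10}\qquad(\gamma_b\le\gamma\le\gamma_0).$$
Therefore $\theta(\nu^{\gamma_0})-\theta(\nu^{\gamma_b})\ge K^2/(20\log d)$ for $b\ge1$.

It follows that the typical values of $\log n/\log(1/\hat\theta)$ on $\{B_n=0\}$ and on $\{B_n\ge1\}$ differ by at least $cK^2\to\infty$. Both events have probability tending to $1/2$, so Theorem 7 completes the proof. ∎

**Example.** For planted plane trees, $f(s)=1/(2-s)$. Induction in (3) gives $r_k=1/(\mathrm{Fib}_{k+1}\mathrm{Fib}_{k+3})$, where $\mathrm{Fib}_1=\mathrm{Fib}_2=1$. With $\varphi=(1+\sqrt5)/2$,
$$\mathbb P\{M_n<k\}=\exp(-5n\varphi^{-2k-4})+o(1).$$
In particular $M_n/\log n\to1/(2\log\varphi)$. The value $\varphi^{-2}$ listed for this limit in the arXiv version of [5] is $\theta$ itself.

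## 7. Peeling of higher order

Fix $r\ge1$. An *$(r+1)$-path vertex cover* is a set of nodes that meets every downward path of $r$ edges. Algorithm P of [5] finds a minimum cover by repeatedly removing subtrees of height exactly $r$. That paper asks for its running time, as a generalization of the peel number.

Taken literally, Algorithm P is slow. Even if all such subtrees are removed at once, a pass lowers the height by at most $r+1$. With finite variance, at least of order $\sqrt n$ passes are therefore needed. The following version finds the same cover and does reduce to peeling when $r=1$.

**Algorithm Q** (*Cover by rounds*). Given $r\ge1$ and a rooted tree, this algorithm marks a minimum $(r+1)$-path vertex cover.

**Q1.** [Find.] Let $P$ be the set of nodes having a child whose subtree in the current forest has height exactly $r-1$. If $P$ is empty, stop.

**Q2.** [Mark.] Mark the nodes of $P$, cut them out, and return to Q1. ∎

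Call an unmarked node *small* once its subtree has height less than $r$, and call that height its *level*. The subtree of a small node never changes again. A node is eventually marked exactly when a path of $r$ unmarked nodes hangs below it. By [5, Lemma 3], the marked nodes form the cover found by Algorithm P.

Let $R_n$ be the number of *rounds*, that is, of executions of Q2, on $T_n$. For $r=1$ we have $R_n=\lceil M_n/2\rceil$.

Let $p$ have mean at most 1 and $p_0+p_1<1$. Set $f(s)=1$ for $s>1$, and define
$$\beta_{-1}=0,\qquad\beta_i(s)=f\bigl(s+\beta_{i-1}(s)\bigr),\qquad\Psi(s)=1-f\bigl(1-\beta_{r-1}(s)+\beta_{r-2}(s)\bigr).$$
Let $m_t$ be the probability that the root of the unconditional tree is marked within $t$ rounds. A node is small with level at most $i$ exactly when each child is marked, or is small with level less than $i$. So $\beta_i(m_t)$ is the probability that this holds for the root after $t$ rounds, and $m_{t+1}=\Psi(m_t)$, with $m_0=0$.

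The $m_t$ increase to the unique root $m_\infty$ of $s+\beta_{r-1}(s)=1$. Put
$$\Theta=\Psi'(m_\infty),\qquad z_i=m_\infty+\beta_{i-1}(m_\infty),\qquad a_i=f'(z_i)\quad(0\le i<r).$$
Every level has positive probability, so $0<z_0<\dots<z_{r-1}<1$ and $0<a_0<\dots<a_{r-1}<1$. Differentiation gives
$$\Theta=a_{r-1}(G_{r-1}-G_{r-2}),\qquad\text{where }G_{-1}=0,\quad G_i=a_i(1+G_{i-1}).$$
For $r=1$, this is $\theta^2$.

**Lemma 11.** *We have $0<\Theta<1$, and $\hat\Theta=\Theta+O(\kappa)$ as $\kappa\to0$. There is an $A_r>0$ such that $(\hat m_t-\hat m_{t-1})\hat\Theta^{-t}\to A_r$ as $t\to\infty$ and $\kappa\to0$.*

*Proof.* Consider independent *types* in $\{0,\dots,r-1\}$ with $\mathbb P\{\text{type}\le i\}=a_i$. The missing mass $1-a_{r-1}$ stops the sequence. Start at level $-1$, and let each type take the level to the maximum of that type and the previous level plus one.

A *segment* is a word of types that first reaches level $r$ at its last letter. It has at most $r+1$ letters. The expected number of visits to levels $0,\dots,i$ satisfies the recursion for $G_i$, and each level is visited at most once. So $\Theta$ is the total probability of all segments, and $0<\Theta\le a_{r-1}<1$.

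The function $s+\beta_{r-1}(s)$ has slope at least 1, and all $z_i$ are less than 1. Hence (10) gives $\hat m_\infty=m_\infty+O(\kappa)$ and $\hat\Theta=\Theta+O(\kappa)$. Also, $\hat\Psi''$ is uniformly bounded near $m_\infty$, so for large $t$,
$$\frac{\hat m_{t+1}-\hat m_t}{\hat m_t-\hat m_{t-1}}=\hat\Theta+O(\hat m_\infty-\hat m_{t-1}).$$
The error terms decay geometrically, uniformly for small $\kappa$.

For fixed $t$, we have $\hat m_t\to m_t$. Moreover $m_t>m_{t-1}$, since the root of a complete tree of height $t(r+1)-1$ is marked in round $t$. Multiplying the ratios proves the last claim. ∎

**Theorem 12.** *Let $r\ge1$, and let $T_n$ be any simply generated tree with $p_0<1$. Then*
$$\sup_k\bigl|\mathbb P\{R_n<k\mid\hat p\}-\exp(-A_rn\hat\Theta^k)\bigr|\to0\qquad\text{and}\qquad\frac{R_n}{\log n}\to\frac1{\log(1/\Theta)}$$
*in probability. Under the hypotheses of Theorem 9,*
$$\sup_k\bigl|\mathbb P\{R_n<k\}-\exp(-A_rn\Theta^k)\bigr|\to0.$$

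*Proof.* By Lemma 11 and (12), it suffices to prove the first claim. We may take deterministic degrees with $\hat p\to p$. By monotonicity, we may also assume that $n\hat\Theta^k$ stays bounded away from 0 and $\infty$.

*The early rounds.* Use the drawing procedure of Section 3 in the following order. For $t=0,1,\dots$, first delete the remaining nodes that are small after $t$ rounds, in increasing order of level. Then delete the nodes marked in round $t+1$.

As in Theorem 3, these sets are determined by the draws. A node is small with level at most $i$ when all its slots have been drawn by marked nodes or by nodes of level less than $i$. It is marked when one of its slots has been drawn by a node of level $r-1$.

Keep $r$ lists, indexed by $0\le i<r$. In list $i$, marked nodes and nodes of level less than $i$ write on the left, and all others on the right. Each list is uniform, so Lemma 4 applies to its function $F_i$.

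After $t$ rounds, let $V_t$ nodes be marked and $B_{t,i}$ be small with level at most $i$, where $B_{t,-1}=0$. While undeleted nodes remain,
$$B_{t,i}=F_i(V_t+B_{t,i-1}),\qquad V_{t+1}=n-F_{r-1}(n-1-B_{t,r-1}+B_{t,r-2}).$$
The error relative to the deterministic recursion grows by at most a constant factor per round. Take $j=\lfloor c_1\log n\rfloor$ with $c_1$ small, and put $\lambda=\hat m_j-\hat m_{j-1}$. Then $n^{-1/10}\le\lambda\le n^{-c}$. With high probability, all these counts up to round $j$ are within $n^{3/5}$ of $n$ times their deterministic counterparts.

*The remaining forest.* Stop just before deleting the nodes marked in round $j$, and call these nodes *tokens*. There are $N\sim n\lambda$ tokens. The current forest is uniform, and its size $U$ is of order $n\lambda$.

Every other node of this forest has an undrawn slot. Its *type* is the least $i\ge0$ such that all its drawn slots were drawn by marked nodes or by nodes of level less than $i$. With $l_i=V_{j-1}+B_{j-1,i-1}=n(\hat z_i+O(\lambda))$, the number of nodes of type at most $i$ is
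$$F_i(l_i+U-1)-F_i(l_i)=U\bigl(\hat a_i+O(n^{-c})\bigr).\tag{14}$$

Call a non-token *plain* if it has exactly one undrawn slot. In list $r-1$, all labels of a non-token are at most $z_{r-1}+o(1)<1$. Its undrawn labels lie in a deterministic interval of length $O(\lambda)$. Counting pairs as in Case 1 of Theorem 6, we find that with high probability the non-plain non-tokens own $O(Un^{-c})$ undrawn slots. In particular, (14) also counts the plain nodes of type at most $i$.

*The late rounds.* Put $h=k-j$, which is positive and $O(\log n)$. Suppose that the nodes directly above a node marked in round $t\ge j$ are plain, and that their types spell a segment. Then the last of them is marked in round $t+1$, and the others are never marked.

Let $W$ count the tokens above which plain nodes spell $h$ consecutive segments. If $W\ge1$, then $R_n\ge k$. The paths above different tokens are disjoint and have length $O(\log n)$. Each type has a positive limiting frequency, and $U\ge cn^{9/10}$. So Lemma 2, (14) and the description of $\Theta$ by segments give, for each fixed $b$,
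$$\mathbb E\{(W)_b\}\sim(N\hat\Theta^h)^b\sim(A_rn\hat\Theta^k)^b.$$
By the method of moments, $\mathbb P\{W=0\}=\exp(-A_rn\hat\Theta^k)+o(1)$.

Conversely, a node marked in round $t+1\ge2$ has a child that became small in round $t$. Hence it has a descendant marked in round $t$ within distance $r+1$, and all nodes in between became small in round $t$.

If $R_n\ge k$, there is therefore a path going up from a token that consists of $h$ such pieces. Any piece made of plain nodes spells a segment. If $W=0$, at least one piece contains a non-plain node. By Lemma 2, the expected number of paths of this kind is at most
$$(1+o(1))N\sum_{b\ge1}\binom hb(Cn^{-c})^b\,\hat\Theta^{h-b}=o(1).$$
Thus $\mathbb P\{R_n<k\}=\mathbb P\{W=0\}+o(1)$. ∎

## 8. Further directions

We have not optimized the exponent in Theorem 6, and we do not know its best value. Theorems 9 and 10 identify the weakest tail bound that guarantees a deterministic centering, but they do not characterize the individual distributions for which one exists. Finally, Theorem 12 requires a nondegenerate limiting degree distribution. For $r\ge2$, a version uniform over all degree sequences remains open.
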